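\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Mb}{\overline{\mathcal M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ev}{ev}

\title{Picard groups of the spaces of rational curves\\ on Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a general hypersurface of degree $d$ in $\PP^n$. For
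$d\le n-4$ we show that the Kontsevich space $\Mb_{0,m}(X,e)$ is normal
and has the same Picard group as $\Mb_{0,m}(\PP^n,e)$. For $d\le n-8$ we
show that it is locally factorial. There is no restriction on $e$ or
$m$. The main step is a lower bound for the codimension of the locus of
non-free rational curves.
\end{abstract}

\section{Introduction}

Pandharipande \cite{P} determined the rational Picard group of the space
$\Mb_{0,m}(\PP^n,e)$ of $m$-pointed stable maps of genus $0$ and degree
$e$, and Oprea \cite{O} extended this to flag varieties. These groups
are generated by tautological classes. For a smooth Fano hypersurface
$X\subset\PP^n$ of degree $d$, the computations with divisors on
$\Mb_{0,m}(X,e)$ in \cite{dJS,S} take place in the span of the
tautological classes. This raises two questions: does every line bundle
lie in this span, and does every Weil divisor? For lines, they are
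answered by the Lefschetz theorem for Fano schemes (see \cite{DM}). For
larger $e$ the difficulty is that the moduli stack, which is smooth for
a homogeneous target, may now be singular.

For general $X$, the space $\Mb_{0,0}(X,e)$ is irreducible of the
expected dimension. Harris, Roth and Starr \cite{HRS} proved this for
$d<(n+1)/2$, Beheshti and Mohan Kumar \cite{BK} enlarged the range, and
Riedl and Yang \cite{RY} reached $d\le n-2$. The singularities have been
controlled under much stronger hypotheses. Starr \cite{S} showed that
they are canonical if $X$ is general and $d+e\le n$. For all smooth $X$,
but with $n$ exponentially large in $d$, the circle method bounds the
locus of non-free curves \cite{BS} and gives terminal singularities
\cite{GH}. We understand that Starr and Tian have announced results on
Picard groups of such spaces in lectures; we do not know their precise
statements.

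We answer both questions, in every degree $e$, as soon as $n-d$ exceeds
an absolute constant. Throughout, $d\ge3$, $e\ge1$ and $m\ge0$.

\begin{thm}\label{t1}
Let $X\subset\PP^n$ be a general hypersurface of degree $d\le n-4$. Then
\begin{enumerate}
\renewcommand\labelenumi{{\rm(\arabic{enumi})}}
\item the stack $\Mb_{0,m}(X,e)$ is normal, and its singular locus has
codimension at least $\lfloor (n-d)/2\rfloor$,
\item restriction gives an isomorphism
$\Pic\Mb_{0,m}(\PP^n,e)\cong\Pic\Mb_{0,m}(X,e)$,
\item if $d\le n-8$, then $\Mb_{0,m}(X,e)$ is locally factorial and its
coarse moduli space is $\Q$-factorial.
\end{enumerate}
\end{thm}

Part (2) concerns the Picard groups of the stacks and holds with integer
coefficients. Together with \cite{P}, it shows that the rational Picard
group is generated by tautological classes. For $m=0$, a basis is given
by the $\lfloor e/2\rfloor$ boundary divisors and the divisor of curves
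meeting a linear subspace of codimension $2$. For $d\le n-8$ this is
also a basis of the rational class group.

For the space $\Mor_e(X)$ of morphisms $\PP^1\to X$ of degree $e$, the
result takes the following form.

\begin{thm}\label{t2}
Let $X\subset\PP^n$ be a general hypersurface of degree $d\le n-4$. Then
\begin{enumerate}
\renewcommand\labelenumi{{\rm(\arabic{enumi})}}
\item $\Mor_e(X)$ is normal and $\Pic\Mor_e(X)\cong\Z$,
\item $\Mor_e(X)$ is locally factorial if $d\le n-8$, or if $d\le n-6$
and $2e\ge d-1$.
\end{enumerate}
\end{thm}

Both theorems depend on a codimension estimate. Recall that
$f\colon\PP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated.

\begin{thm}\label{t3}
Let $X\subset\PP^n$ be a general hypersurface of degree $d\le n-4$. The
locus of non-free morphisms in $\Mor_e(X)$ has
\begin{enumerate}
\renewcommand\labelenumi{{\rm(\arabic{enumi})}}
\item codimension at least $\lfloor(n-d)/2\rfloor$,
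\item codimension at least $n-d-2$ if $2e\ge d-1$.
\end{enumerate}
\end{thm}

Theorem \ref{t3} is proved in \S2. We specialise the equation of $X$ to
$F_0(x)+y_1^d+\cdots+y_j^d$, where $F_0$ is very general in fewer
variables. Along a stratum of codimension $c$ in the space of curves on
$\{F_0=0\}$, the obstruction to freeness has dimension at most $(c+1)e$.
Each new variable either lowers this dimension by $e$ or is subject to a
non-trivial condition. In \S3 we apply Grothendieck's theorems on
complete intersections to the usual compactification of $\Mor_e(X)$ by
tuples of binary forms. In \S4 we pass to stable maps.

Some lower bound on $n-d$ is needed in Theorem \ref{t1}(2), since the
surface of lines on a cubic threefold is irregular \cite{CG}. We do not
know whether the constants $4$ and $8$ are the best possible.

\begin{notation}
We work over $\C$. The word \emph{general} refers to a dense open set of
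hypersurfaces, which may depend on $e$ but not on $m$. In particular the
theorems hold for all $e$ and $m$ at once if $X$ is very general. We
write $\iota=n+1-d$ for the index of $X$, and
$\gamma=\lfloor(\iota-1)/2\rfloor=\lfloor(n-d)/2\rfloor$.

Let $S_k$ be the space of binary forms of degree $k$, and let $\PP^N$ be
the projective space of lines in $S_e^{n+1}$. If $F$ is the equation of
$X$, let $Q_e(X)\subset\PP^N$ be the subscheme defined by the $de+1$
coefficients of $F(f)$, $f\in S_e^{n+1}$. Then $\Mor_e(X)$ is the open
subscheme of $Q_e(X)$ formed by the tuples with no common factor. We put
$\Mor_0(X)=X$. We fix a point $0\in\PP^1$ and denote by
$\ev\colon\Mor_e(X)\to X$ the evaluation at $0$. A Deligne--Mumford
stack is called normal, or locally factorial, if every scheme \'etale
over it has this property.
\end{notation}

\section{Non-free rational curves}

We use the following theorem of Riedl and Yang \cite{RY}.

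\begin{quote}
(RY) \emph{If $X\subset\PP^n$ is a general hypersurface with
$\iota\ge3$, then $\Mb_{0,0}(X,e)$ is an irreducible local complete
intersection stack of dimension $e\iota+n-4$.}
\end{quote}

Since $\Mor_e(X)$ is a $PGL_2$-torsor over a non-empty open substack, it
is then irreducible of dimension $e\iota+n-1$.

\begin{lem}\label{fibre}
Let $X$ be very general with $\iota\ge3$. Every fibre of
$\ev\colon\Mor_e(X)\to X$ has dimension at most $e\iota+1$.
\end{lem}

\begin{proof}
Suppose that the fibre over $p$ has dimension $\delta+2$. Dividing by
the stabiliser of $0$ in $PGL_2$, we get a $\delta$-dimensional family
of pointed stable maps taking the marked point to $p$. For $r\ge3$,
attach $r$ members of this family to $r$ distinct points of a copy of
$\PP^1$ which is contracted to $p$. The resulting stable map determines
these data up to finitely many choices. By (RY) in degree $re$,
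\[
(r-3)+r\delta\le re\iota+n-4 .
\]
Letting $r\to\infty$ gives $\delta\le e\iota-1$.
\end{proof}

The next lemma goes back to Clemens \cite{C}; see also \cite{V}. We
include the proof, as we need the statement for all morphisms.

\begin{lem}\label{clemens}
Let $X$ be general. For every $f\in\Mor_e(X)$, the bundle $f^*T_X$ is a
sum of line bundles of degree at least $-e$.
\end{lem}

\begin{proof}
Let $V=H^0(\PP^n,\cO(d))$, let $U\subset V$ be the set of equations of
smooth hypersurfaces, and let $\cX\subset U\times\PP^n$ be the universal
hypersurface. The pairs $(F,f)$ with $F\in U$ and
$f\in\Mor_e(\{F=0\})$ form a scheme of finite type. Partition it into
finitely many smooth locally closed subvarieties on which the splitting
type of $f^*T_X$ is constant. After shrinking $U$, we may assume that
each of these is smooth over $U$. Then at any pair $(F,f)$, each vector
of $V=T_FU$ lifts to a first order deformation of the pair, hence to a
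section of $f^*T_{\cX}$. Therefore the sequence
\[
0\to f^*T_X\to f^*T_{\cX}\to V\otimes\cO\to0
\]
splits.

Let $M$ be the kernel of $V\otimes\cO_{\PP^n}\to\cO(d)$. As $\cX$ is open
in the total space of $M$, there is also an exact sequence
\[
0\to f^*M\to f^*T_{\cX}\to f^*T_{\PP^n}\to0 .
\]
The bundle $M(1)$ is generated by the sections
$x_iP\otimes x_k-x_kP\otimes x_i$ with $\deg P=d-1$. Thus
$f^*T_{\cX}\otimes\cO(e)$ is an extension of globally generated bundles
on $\PP^1$. It is therefore globally generated, and so is its direct
summand $f^*T_X\otimes\cO(e)$.
\end{proof}

\begin{prop}\label{obstr}
Let $X$ be very general with $\iota\ge3$. Let $Z\subset\Mor_e(X)$ be an
irreducible locally closed subvariety of codimension $c$ on which the
splitting type of $f^*T_X$ is constant. Then
\[
h^1(f^*T_X\otimes\cO(-1))\le(c+1)e\qquad\text{for all } f\in Z .
\]
\end{prop}

\begin{proof}
Write $f^*T_X=\bigoplus_{i=1}^{n-1}\cO(a_i)$ and let $k$ be the number of
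negative $a_i$. By Lemma \ref{fibre},
\[
\dim\ev(Z)\ge(e\iota+n-1-c)-(e\iota+1)=n-2-c .
\]
The differential of $\ev|_Z$ at $f$ factors through the evaluation map
$H^0(f^*T_X)\to T_{f(0)}X$, which has rank $n-1-k$. By generic
smoothness $n-1-k\ge n-2-c$, that is, $k\le c+1$. Lemma \ref{clemens}
now gives
$h^1(f^*T_X\otimes\cO(-1))=\sum_{a_i<0}(-a_i)\le ke\le(c+1)e$.
\end{proof}

We need two lemmas on binary forms. The first is a version of the strong
Lefschetz property in two variables (cf.\ \cite{HMNW}), and has a
classical proof by Wronskians.

\begin{lem}\label{wronski}
Let $W\subset S_{de-1}$ be a subspace of codimension $h$. For general
$g\in S_e$, the subspace $W+g^{d-1}S_{e-1}$ has codimension at most
$\max(0,h-e)$.
\end{lem}

\begin{proof}
By semicontinuity it is enough to find one such $g$. Put
$w=\dim W=de-h$. Choose a point of $\PP^1$ at which the Wronskian of a
basis of $W$ does not vanish (any point if $w=0$). Let $\ell\in S_1$
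vanish at this point, and let $z$ be a local coordinate there. Taylor
expansion maps $W$ isomorphically onto $\C[z]/(z^w)$. Hence the map
\[
W\longrightarrow S_{de-1}/\ell^{(d-1)e}S_{e-1}\cong\C[z]/(z^{(d-1)e})
\]
has maximal rank. Its cokernel has dimension
$\max(0,(d-1)e-w)=\max(0,h-e)$, so we may take $g=\ell^e$.
\end{proof}

\begin{lem}\label{bad}
Let $k\ge1$, $j\ge0$, and let $W\subset S_{de-1}$ have codimension at
most $ke$. Then
\[
B_j(W)=\Bigl\{(g_1,\dots,g_j)\in S_e^j \Bigm|
W+\sum_i g_i^{d-1}S_{e-1}\ne S_{de-1}\Bigr\}
\]
is a closed subset of codimension at least $j-k+1$ in $S_e^j$.
\end{lem}

\begin{proof}
The set is defined by the vanishing of minors, so it is closed. We use
induction on $j$, the case $j=0$ being trivial. The fibre of $B_j(W)$
over $g_1\in S_e$ is $B_{j-1}(W')$, where $W'=W+g_1^{d-1}S_{e-1}$. For
every $g_1$, this fibre has codimension at least $j-k$ in $S_e^{j-1}$.
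For $g_1$ in a dense open set, $W'$ has codimension at most $(k-1)e$ by
Lemma \ref{wronski}. The fibre is then empty if $k=1$, and has
codimension at least $j-k+1$ if $k>1$. The lemma follows.
\end{proof}

For any form $F$ of degree $d$ and any $f\in S_e^{n+1}$, put
\[
W_F(f)=\sum_{i=0}^n\frac{\partial F}{\partial x_i}(f)\,S_{e-1}
\subset S_{de-1},\qquad
\Sigma(F)=\{f\mid F(f)=0,\ W_F(f)\ne S_{de-1}\}.
\]
Thus $\Sigma(F)$ is a closed cone in $S_e^{n+1}$.

\begin{lem}\label{jac}
Assume that $X=\{F=0\}$ is smooth. Let $f=uf'$, where $0\ne u\in S_b$ and
$f'$ represents a point of $\Mor_{e-b}(X)$. Then the codimension of
$W_F(f)$ in $S_{de-1}$ is
\[
(d-1)b+h^1(f'^*T_X\otimes\cO(b-1)).
\]
In particular a point of $\Mor_e(X)$ is non-free if and only if it is
represented by a point of $\Sigma(F)$.
\end{lem}

\begin{proof}
Put $e'=e-b$. The partial derivatives of $F$ and the Euler sequence give
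exact sequences
\[
0\to\widehat T\to\cO(e')^{n+1}\to\cO(de')\to0,\qquad
0\to\cO\to\widehat T\to f'^*T_X\to0 .
\]
Tensor them with $\cO(b-1)$. Since $H^1(\cO(e-1))=H^1(\cO(b-1))=0$, the
subspace $W'=\sum_i(\partial F/\partial x_i)(f')S_{e-1}$ has codimension
$h^1(f'^*T_X\otimes\cO(b-1))$ in $S_{de'+b-1}$. Finally
$W_F(f)=u^{d-1}W'$, and $u^{d-1}S_{de'+b-1}$ has codimension $(d-1)b$ in
$S_{de-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $j=\gamma$ for part (1) and $j=\iota-3$ for part (2). Put $n_0=n-j$
and $\iota_0=\iota-j$. Since $\iota\ge5$, we have $\iota_0\ge3$ in both
cases. The cone over $\Mor_e(X)$ has dimension $e\iota+n$. By Lemma
\ref{jac}, we have to prove that for general $F$
\begin{equation}\label{goal}
\dim\Sigma(F)\le e\iota+n-j .
\end{equation}
In a closed family of cones the dimension is upper semicontinuous, as
one sees by projectivising. So it suffices to prove \eqref{goal} for one
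form $F$. Let $X_0=\{F_0=0\}\subset\PP^{n_0}$ be very general of degree
$d$, and take
\[
F=F_0(x_0,\dots,x_{n_0})+y_1^d+\cdots+y_j^d .
\]

For $\epsilon\in\A^1$, consider the cone
\[
\Sigma_\epsilon=\Bigl\{(f,g)\in S_e^{n_0+1}\times S_e^j\Bigm|
F_0(f)+\epsilon\sum_i g_i^d=0,\ \ g\in B_j(W_{F_0}(f))\Bigr\}.
\]
These cones form a closed family over $\A^1$, and $\Sigma_1=\Sigma(F)$.
Rescaling $g$ shows that $\Sigma_\epsilon\cong\Sigma_1$ for all
$\epsilon\ne0$. Hence $\dim\Sigma(F)\le\dim\Sigma_0$.

We estimate $\dim\Sigma_0$ by projecting it to the cone
$\{F_0(f)=0\}$. For $0\le b\le e$, partition $\Mor_{e-b}(X_0)$ into
finitely many irreducible locally closed subvarieties $Z$ of constant
splitting type. The cone $\{F_0(f)=0\}$ is the union of $\{0\}$ and the
sets
\[
T=\{uf'\mid 0\ne u\in S_b,\ [f']\in Z\}.
\]
For each of these strata, including $\{0\}$, define $c$ by
$\dim T=e\iota_0+n_0-c$. If $Z$ has codimension $c'$ in
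$\Mor_{e-b}(X_0)$, then $\dim T=b+1+\dim Z$, so that
\[
c=b(\iota_0-1)+c' .
\]
Since $e\iota_0+n_0+j(e+1)=e\iota+n$, we have
\begin{equation}\label{prod}
\dim(T\times S_e^j)=e\iota+n-c .
\end{equation}
Consider the following condition on $T$:
\begin{equation}\label{cond}
\operatorname{codim}W_{F_0}(f)\le(c+1)e\quad\text{for all }f\in T .
\end{equation}
If it holds, then $B_j(W_{F_0}(f))$ has codimension at least $j-c$, by
Lemma \ref{bad} with $k=c+1$. By \eqref{prod}, the part of $\Sigma_0$
over $T$ then has dimension at most $e\iota+n-j$. The same bound follows
from \eqref{prod} alone if $c\ge j$. It remains to check that each
stratum satisfies either \eqref{cond} or $c\ge j$.

(1) If $b=0$, then \eqref{cond} holds by Lemma \ref{jac} and Proposition
\ref{obstr}. If $b\ge1$ or $T=\{0\}$, then
$c\ge\iota_0-1=\iota-1-\gamma\ge\gamma=j$.

(2) Here $\iota_0=3$, $n_0=d+2$ and $d-1\le2e$. If $T=\{0\}$, then
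$c\ge d$ and \eqref{cond} is clear. Otherwise $c=2b+c'$, and
\[
h^1(f'^*T_{X_0}\otimes\cO(b-1))\le h^1(f'^*T_{X_0}\otimes\cO(-1))
\le(c'+1)e .
\]
The last inequality follows from Proposition \ref{obstr} if $b<e$, and
is trivial if $b=e$. Lemma \ref{jac} gives
$\operatorname{codim}W_{F_0}(f)\le 2be+(c'+1)e=(c+1)e$, which is
\eqref{cond}.
\end{proof}

\section{Picard group and local factoriality of $\Mor_e(X)$}

From now on $\iota\ge5$, so that $\gamma\ge2$. We fix $e$ and assume that
$X$ is smooth and has the following properties for $1\le a\le e$.
\begin{enumerate}
\renewcommand\labelenumi{(\alph{enumi})}
\item $\Mb_{0,0}(X,a)$ is an irreducible local complete intersection of
dimension $a\iota+n-4$.
\item The fibres of $\ev\colon\Mor_a(X)\to X$ have dimension at most
$a\iota+1$.
\item The conclusions of Theorem \ref{t3} hold in degree $a$.
\end{enumerate}
A general $X$ satisfies (a) and (c). Condition (b) is constructible and
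holds for very general $X$ by Lemma \ref{fibre}, so it too holds for
general $X$.

We use three theorems of Grothendieck \cite{SGA2}.
\begin{enumerate}
\renewcommand\labelenumi{(G\arabic{enumi})}
\item If $Y\subset\PP^N$ is a complete intersection of dimension at
least $3$, then $\Pic Y$ is freely generated by $\cO(1)$ (Exp.\ XII,
3.7).
\item If $Y$ is a local complete intersection and $B\subset Y$ is closed
of codimension at least $4$, then $\Pic Y\to\Pic(Y-B)$ is an isomorphism
(Exp.\ XI, 3.3 and 3.13).
\item A local complete intersection whose singular locus has codimension
at least $4$ is locally factorial (Exp.\ XI, 3.14).
\end{enumerate}

\begin{lem}\label{quasi}
\leavevmode
\begin{enumerate}
\renewcommand\labelenumi{{\rm(\arabic{enumi})}}
\item $Q_e(X)$ is an irreducible complete intersection in $\PP^N$, and
$Q_e(X)-\Mor_e(X)$ has codimension $\iota-1$ in it.
\item $Q_e(X)$ is normal, and every regular function on $\Mor_e(X)$ is
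constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The scheme $Q_e(X)$ is defined by $de+1$ equations, so each of its
components has dimension at least $N-de-1=e\iota+n-1$. The tuples whose
greatest common divisor has degree $b$ are parametrised bijectively by
$\PP^b\times\Mor_{e-b}(X)$. By (a), this is irreducible of dimension
$e\iota+n-1-b(\iota-1)$. The assertions follow.

(2) The scheme $\Mor_e(X)$ is smooth at every free morphism. By (1) and
(c), the singular locus of $Q_e(X)$ has codimension at least $2$. Being
a complete intersection, $Q_e(X)$ is normal by Serre's criterion. A
regular function on $\Mor_e(X)$ therefore extends to the projective
variety $Q_e(X)$.
\end{proof}

\begin{prop}\label{picmor}
The restriction map $\Pic\Mor_e(\PP^n)\to\Pic\Mor_e(X)$ is an
isomorphism, and both groups are freely generated by $\cO_{\PP^N}(1)$.
\end{prop}

\begin{proof}
The complement of $\Mor_e(\PP^n)$ in $\PP^N$ has codimension $n\ge2$.
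This gives the assertion for $\PP^n$. For $X$ it follows from Lemma
\ref{quasi}(1), (G1) and (G2), since $\iota-1\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Part (1) is contained in Lemma \ref{quasi} and Proposition \ref{picmor}.
Under either hypothesis of part (2), the non-free morphisms have
codimension at least $4$ by Theorem \ref{t3}, so (G3) applies.
\end{proof}

The following lemma will be used to study the boundary of the Kontsevich
space.

\begin{lem}\label{irrfib}
For $1\le a\le e$, the general fibre of $\ev\colon\Mor_a(X)\to X$ is
non-empty and irreducible.
\end{lem}

\begin{proof}
First let $a=1$. The scheme of lines in $X$ through a point $p$ is
defined by $d$ equations in $\PP^{n-1}$. For general $p$ all these lines
are free (\cite{K}, II.3.11), so the scheme is smooth of dimension
$\iota-2=n-1-d>0$. It is a complete intersection, hence connected, hence
irreducible. The fibre $\ev^{-1}(p)$ is a torsor over it under the
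stabiliser of $0$ in $PGL_2$, which is connected. This proves the case
$a=1$. Equivalently, $\C(X)$ is algebraically closed in the function
field of $\Mor_1(X)$.

For any $a$, choose $\varphi\colon\PP^1\to\PP^1$ of degree $a$ with
$\varphi(0)=0$. Then $f\mapsto f\circ\varphi$ is a morphism
$\Mor_1(X)\to\Mor_a(X)$ over $X$. In particular $\Mor_a(X)$ dominates
$X$. Let $L$ be the algebraic closure of $\C(X)$ in the function field
of $\Mor_a(X)$, and let $\widetilde X$ be the normalisation of $X$ in
$L$. Since $\Mor_a(X)$ is normal, $\ev$ factors through $\widetilde X$.
The composite $\Mor_1(X)\to\widetilde X$ is dominant, because
$\widetilde X$ is irreducible and finite over $X$. So $L$ embeds over
$\C(X)$ in the function field of $\Mor_1(X)$. Hence $L=\C(X)$, which
proves the lemma.
\end{proof}

\section{Picard group and local factoriality of $\Mb_{0,m}(X,e)$}

We keep the assumptions of \S3, and write
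\[
\cM=\Mb_{0,m}(X,e),\qquad\cP=\Mb_{0,m}(\PP^n,e).
\]
We refer to \cite{FP,HRS} for the basic properties of these stacks. The
forgetful morphism $\cM\to\Mb_{0,0}(X,e)$ is a composite of universal
curves. It is thus a flat local complete intersection morphism with
irreducible general fibre. By (a), $\cM$ is an irreducible local complete
intersection. The stack $\cP$ is smooth and irreducible.

Let $\cM^\circ\subset\cM$ and $\cP^\circ\subset\cP$ be the open substacks
where the source curve is smooth. The complement $\cP-\cP^\circ$ is a
union of prime divisors $\Delta_\tau$, $\tau\in I$. Here
$\tau=\{(A,a),(B,b)\}$ records a partition $\{1,\dots,m\}=A\sqcup B$ and
a decomposition $e=a+b$, with $|A|\ge2$ if $a=0$ and $|B|\ge2$ if $b=0$.

Call a stable map $f\colon C\to X$ \emph{free} if $f^*T_X$ is globally
generated on each component of $C$. In that case $H^1(C,f^*T_X)=0$. So at
a free map, the morphism from $\cM$ to the smooth stack
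$\mathfrak M_{0,m}$ of prestable curves is smooth.

\begin{lem}\label{trees}
The non-free stable maps have codimension at least $\gamma$ in $\cM$.
\end{lem}

\begin{proof}
The forgetful morphism is flat and does not change the non-constant
components, so we may assume that $m=0$. Fix the dual tree of the
source, the degree $e_v$ of each vertex $v$, and a vertex $v_0$ on which
the map is not free. Necessarily $e_{v_0}>0$. Let $\nu_v$ be the valence
of $v$. We count parameters for the components with their nodes,
starting from $v_0$ and moving outwards.

By (c), the component $v_0$ depends on at most
$e_{v_0}\iota+n-4-\gamma+\nu_{v_0}$ parameters. For $v\ne v_0$, the image
in $X$ of the node leading towards $v_0$ has already been chosen. If
$e_v>0$, then by (b) the component depends on at most
$(e_v\iota-1)+(\nu_v-1)$ further parameters. If $e_v=0$, it depends on
$\nu_v-3$. In both cases the number is at most $e_v\iota+\nu_v-2$. In a
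tree one has $\nu_{v_0}+\sum_{v\ne v_0}(\nu_v-2)=0$. Hence the total is
at most $e\iota+n-4-\gamma$.
\end{proof}

\begin{prop}\label{normal}
The singular locus of $\cM$ has codimension at least $\gamma$, and $\cM$
is normal. If $d\le n-8$, then $\cM$ is locally factorial and its coarse
moduli space is $\Q$-factorial.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{trees}. As $\cM$ is a local
complete intersection and $\gamma\ge2$, it is normal. If $d\le n-8$,
then $\gamma\ge4$, and (G3) applies to every scheme \'etale over $\cM$.
A Weil divisor on the coarse space then pulls back to a Cartier divisor
on $\cM$, and a multiple of the latter descends to a Cartier divisor.
\end{proof}

\begin{lem}\label{boundary}
The Cartier divisors $\Delta_\tau|_{\cM}$, $\tau\in I$, are non-empty,
reduced, irreducible and distinct.
\end{lem}

\begin{proof}
Since $\cM$ is integral and $\cM^\circ\ne\emptyset$, each
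$\Delta_\tau|_{\cM}$ is an effective Cartier divisor. By Lemma
\ref{trees}, its generic points are free maps. At such a point both
$\cM$ and $\cP$ are smooth over $\mathfrak M_{0,m}$, and their boundaries
are the inverse images of the normal crossing divisor of singular
curves. It follows that $\Delta_\tau|_{\cM}$ is reduced, and that the
source curve at each of its generic points has exactly one node. In
particular different $\tau$ give divisors with no common component.

It remains to see that the free maps with exactly one node, of type
$\tau=\{(A,a),(B,b)\}$, form a non-empty irreducible set. Let
$R_a\subset\Mor_a(X)$ be the open set of free morphisms, so that
$R_0=X$. Our set is the image of the product of $R_a\times_XR_b$ with an
irreducible variety parametrising the marked points. Each $R_a$ is
non-empty and irreducible, and $\ev\colon R_a\to X$ is smooth. Its
general fibre is irreducible by Lemma \ref{irrfib}. Hence
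$R_a\times_XR_b\to R_b$ is a smooth morphism with irreducible base and
with non-empty irreducible general fibre. So $R_a\times_XR_b$ is
non-empty and irreducible.
\end{proof}

\begin{lem}\label{open}
The restriction maps $\Pic\cP^\circ\to\Pic\cM^\circ$ and
$\cO(\cP^\circ)^*\to\cO(\cM^\circ)^*$ are isomorphisms.
\end{lem}

\begin{proof}
Let $G=PGL_2$ and let $D\subset(\PP^1)^m$ be the complement of the
diagonals. Then $\cP^\circ$ and $\cM^\circ$ are the quotient stacks
$[(Y\times D)/G]$ for $Y=\Mor_e(\PP^n)$ and $Y=\Mor_e(X)$ respectively.
In both cases $Y$ is a normal variety with $\cO(Y)=\C$. Hence
$\cO(Y\times D)=\cO(D)$, and both groups of units consist of the
$G$-invariant units on $D$.

We have $\Cl(Y\times(\PP^1)^m)=\Cl Y\oplus\Z^m$. Removing the diagonals
gives $\Cl(Y\times D)=\Cl Y\oplus\Pic D$. A class is Cartier if and only
if its first component is Cartier, because $Y\times D\to Y$ is smooth
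and surjective. Thus $\Pic(Y\times D)=\Pic Y\oplus\Pic D$. By
Proposition \ref{picmor}, restriction identifies these groups for the
two choices of $Y$.

The group $G$ is connected and has no non-trivial characters. So for a
normal $G$-variety $Y'$ there is an exact sequence (\cite{KKV}, \S2)
\[
0\to\Pic^G Y'\to\Pic Y'\to\Pic G,
\]
where the last map is the pull back by an orbit map. It is compatible
with restriction to a normal invariant subvariety. Applying this to
$Y'=Y\times D$, we see that restriction also identifies the two groups
$\Pic^G(Y\times D)$. These are $\Pic\cP^\circ$ and $\Pic\cM^\circ$.
\end{proof}

\begin{prop}\label{pic}
The restriction map $\Pic\cP\to\Pic\cM$ is an isomorphism.
\end{prop}

\begin{proof}
Consider the diagram
\[
\begin{array}{ccccccccc}
\cO(\cP^\circ)^*&\longrightarrow&\Z^I&\longrightarrow&\Pic\cP&
\longrightarrow&\Pic\cP^\circ&\longrightarrow&0\\[1mm]
\downarrow&&\|&&\downarrow&&\downarrow\\[1mm]
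\cO(\cM^\circ)^*&\longrightarrow&\Z^I&\longrightarrow&\Pic\cM&
\longrightarrow&\Pic\cM^\circ&\longrightarrow&0 .
\end{array}
\]
In each row, the first map sends a unit to its orders along the boundary
divisors, and the second sends a divisor to its line bundle. By Lemma
\ref{boundary}, the prime divisors of $\cM$ outside $\cM^\circ$ are
exactly the Cartier divisors $\Delta_\tau|_{\cM}$, so the diagram is
defined and commutes.

The first row is exact because $\cP$ is smooth. Since $\cM$ is normal,
the second row is exact at $\Z^I$ and at $\Pic\cM$. The first and last
vertical maps are isomorphisms by Lemma \ref{open}. In particular
$\Pic\cM\to\Pic\cM^\circ$ is surjective, so the second row is exact as
well. The five lemma now gives the result.
\end{proof}

Propositions \ref{normal} and \ref{pic} together prove Theorem \ref{t1}.

\begin{rem}
In \S\S3 and 4 the generality of $X$ enters only through (a), (b) and
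(c). Theorems \ref{t1} and \ref{t2} therefore hold for every smooth
hypersurface with $d\le n-4$ which has these three properties.
\end{rem}

\end{document}
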